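\documentclass[12pt]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\bx{{\bf x}}
\def\bu{{\bf u}}
\def\bv{{\bf v}}
\def\bw{{\bf w}}
\def\bk{{\bf k}}
\def\be{{\bf e}}
\def\EE{\mathbb E}
\def\PP{\mathbb P}
\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}
\def\kk{\kappa}
\def\CC{\mathsf C}
\def\KK{\mathcal K}
\def\FF{\mathcal F}
\def\Pb{\bar P}
\def\Var{\mathop{\rm Var}\nolimits}
\def\Cov{\mathop{\rm Cov}\nolimits}
\def\dist{\mathop{\rm dist}\nolimits}

\title{Large Sample Limit of the Derrida Approach\\ to Driven Diffusion in Random Media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Derrida approach computes the drift and diffusivity of a random medium
from a large periodic sample. It assumes that the large sample and large time
limits commute. We examine this assumption rigorously for driven diffusion in
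a class of bounded media with finite range correlations, at arbitrary
strength of disorder.

In three or more dimensions the limits commute. For a two dimensional square
sample driven along an axis, the drift converges to its bulk value, but the
diffusivity converges in law to an explicit functional of two Brownian
motions. For every non-trivial gradient flow in the class, and every non-zero
external gradient, the longitudinal component of this limit is random and
almost surely exceeds the bulk diffusivity. The method then fails although
the bulk diffusion is normal. A Diophantine shear of the sample restores the
correct limit.
\end{abstract}

\section{Introduction}

Transport through a disordered material is usually summarised by a drift
velocity and a diffusivity tensor \cite{BG}. These can rarely be calculated
in the infinite medium. Both theory and simulation therefore rely on a finite
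sample that is repeated periodically.

We consider a particle in $D\ge2$ dimensions that obeys
\beq
\dot\bx=\bu(\bx)+\bw(t),\qquad
\langle w_i(t)w_j(t')\rangle=2\delta_{ij}\delta(t-t'),
\eeq
where $\bw$ is a centred white noise. We write $\bx=(x_1,y)$ with
$y\in\RR^d$, $d=D-1$, and denote by $\be$ the unit vector along $x_1$. The
medium is a Poisson configuration $\omega$ of impurities of constant density.
We make three assumptions.
\begin{itemize}
\item[(i)] The velocity $\bu(\bx)$ is a fixed measurable function of the
positions, relative to $\bx$, of the impurities at distance less than $1$
from $\bx$. It is bounded and Lipschitz in $\bx$, uniformly in $\omega$.
\item[(ii)] Reflecting $\omega$ by $y\to-y$ reflects the field $\bu$.
\item[(iii)] The time needed for $x_1$ to increase by $1$ has an exponential
tail, uniformly in $\omega$ and in the starting point.
\end{itemize}
The main example is gradient flow with an external gradient,
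\beq
\bu=\nabla\phi+g\be,\qquad g>0, \label{GRAD}
\eeq
where $\phi$ is a local function of the impurities as in (i), respects the
reflection, and is uniformly bounded together with two derivatives. For
instance, one may place a smooth radial bump of radius $1/4$ at each impurity
that has no neighbour within distance $1/2$. We shall see that (iii) then
holds for every $g>0$.

In the infinite medium the diffusion is normal. That is,
$(\bx(t)-vt\be)/\sqrt t$ is asymptotically a centred Gaussian with covariance
$2\kk$, where $v>0$ and $\kk={\rm diag}(\kk_\parallel,\kk_\perp)$ is positive
definite. Results of this kind are due to Shen \cite{Shen}. A sample of
integer size $L$ is a Poisson configuration in a cube of side $L$, repeated
on the lattice generated by $(0,L\ZZ^d)$ and $(L,L\theta)$. The shear
$\theta\in\RR^d$ is fixed, and $\theta=0$ gives the usual cubic cell. Each
sample has its own large time drift $\bv_L$ and diffusivity $\kk_L$.

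Derrida \cite{Derrida} calculated these sample quantities on a one
dimensional lattice. Dean, Drummond and Horgan \cite{DDH} obtained them for a
general continuum flow, and deduced the Einstein relation for gradient flow.
They took $\bv_L$ and $\kk_L$ to converge to the bulk values whenever the
diffusion is normal, with fluctuations of order $L^{-D/2}$, and left the
proof as an open problem. The Einstein relation has since been proved
directly in the infinite medium \cite{GMP,MP}, recently with a rate
\cite{BX}. The convergence of periodic samples is known for undriven problems
in divergence form \cite{Owhadi,BP}, with sharp error estimates
\cite{GNO,CJOX}. For driven problems, in one dimension the diffusivity of a
single realisation already differs from that of the ensemble \cite{LM}. In
higher dimensions, dispersion in a periodic flow is known to depend on the
alignment of the flow with the lattice \cite{Koch,MM}, and recorrelation
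across periodic boundaries is a recognised source of error in simulations
\cite{Maier}. We know of no limit theorem for $\kk_L$ in the driven case when
$D\ge2$.

In this paper we prove the following under (i)--(iii). For every $D\ge2$ and
every $\theta$, $\bv_L\to v\be$ in probability. Furthermore
\beq
\kk_L\to\kk\quad\mbox{in probability} \label{COMMUTE}
\eeq
if $D\ge3$, and also if $D=2$ and there are $c>0$ and $\mu<2$ such that
\beq
\dist(m\theta,\ZZ)\ge c\,m^{-\mu}\quad\mbox{for all integers }m\ge1 . \label{DIOPH}
\eeq
Almost every $\theta$ satisfies this condition.

For $D=2$ and $\theta=0$, $\kk_L$ converges in law to the tensor $\KK$
defined by
\beq
\bk\cdot\KK\bk=\kk_\parallel k_1^2+\kk_\perp\int_0^1\big(k_2+p(z)\big)^2\varrho(z)\,dz .
\label{LIMIT}
\eeq
Here $p$ and $\varrho$ are built from independent Brownian motions $W_1,W_2$
whose variances per unit length, $\Sigma_1,\Sigma_2\ge0$, are constants of
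the infinite medium. Put $\Psi=W_2/\kk_\perp$ on $[0,1]$ and extend it by
$\Psi(z+1)=\Psi(z)+\Psi(1)$. Then $\varrho$ is the probability density on
$[0,1]$ proportional to $e^{\Psi(z)}\int_z^{z+1}e^{-\Psi}$, and
\beq
e^{\Psi(z)}p(z)=p_0-\frac1{\kk_\perp}\int_0^ze^{\Psi}\,(k_1dW_1+k_2dW_2)-c\int_0^ze^{\Psi}dz' ,
\label{SLOPE}
\eeq
with an It\^o integral. The constants $p_0$ and $c$ are fixed by $p(0)=p(1)$
and $\int_0^1p=0$. For the gradient flow (\ref{GRAD}) with any non-constant
$\phi$ and any $g>0$ we show that $\Sigma_1>0$, and hence that
\beq
\KK_{11}>\kk_\parallel\ \mbox{ almost surely, and the law of $\KK_{11}$ has no atoms.}
\label{FAIL}
\eeq

The physical reason is that a cubic sample consists of closed lanes parallel
to the drift. A transverse Fourier mode of the lane velocity has size
$L^{-D/2}$, and the particle needs a time $L^2$ to average over it. The
resulting Taylor dispersion \cite{Taylor} has size $L^{2-D}$, which survives
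when $D=2$. Indeed eq(\ref{LIMIT}) is the diffusivity of a layered white
noise flow \cite{MdM} whose transverse motion is a Brox diffusion \cite{Brox}
on a circle. Sections 2--5 collect the estimates in the infinite medium that
we need, and Sections 6--9 apply them to the sample.

\section{Passage Through a Slab}

We use $P^\omega,E^\omega$ for the noise in a fixed medium and $\PP,\EE$ when
the medium is averaged too. Constants $c,C$ depend on the model and may
change from line to line. We write $X\prec B$, or $X=O_\prec(B)$, if for all
$\delta,q>0$ we have $\PP(|X|>n^\delta B)\le n^{-q}$ for large $n$. A
quantity is {\em negligible} if it is $\prec n^{-q}$ for every $q$. Such
bounds survive unions over polynomially many events, and pass to expectations
for variables with polynomially bounded moments. Throughout, $\delta>0$ is
arbitrarily small and $h=\lceil\log^2n\rceil$.

We call $x_1$ the level. For a particle starting on level $0$ let $\tau_n$ be
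the time at which it first reaches level $n$, and $Y_n$ its transverse
position then. By (iii) and the bound on $\bu$, the duration and the diameter
of the path between successive levels have exponential tails, uniformly in
$\omega$. Summing over these pieces of path gives
\beq
P^\omega(\mbox{the particle ever falls $l$ levels below its start})\le Ce^{-cl}. \label{BACK}
\eeq
We fix an integer $r\ge1$ for which this probability is at most $1/2$.

We use three standard consequences of the interior and boundary estimates for
parabolic equations with bounded Lipschitz drift \cite{Lieb}. All are uniform
in $\omega$. For $n\ge1$ the density of $Y_n$ is at most $C$. For $n\ge1$ the
law of $(Y_n,\tau_n)$ is Lipschitz, in total variation, as a function of the
starting point. For fixed $n\ge1$ the density of $(Y_n-Y_0,\tau_n)$ has a
positive lower bound on each compact subset of $\RR^d\times(0,\infty)$.

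Consider two particles starting on level $0$, in two media that are arbitrary
in $x_1\le l$ and Poisson beyond, where $l\ge1$. We couple them by a version
of the regeneration method \cite{SZ,Shen}, revealing the media as the
particles advance. When both first reach a level $t\ge l$, only
$x_1\le t+1$ has been revealed, and we begin a trial. During the trial the
newly revealed part of the second medium is the translate of that of the
first by $Y'_t-Y_t$. By the lower bound on the density, with a fixed
probability $c$ we may give both particles the same displacement and elapsed
time up to level $t+r+2$, drawn from a law that does not depend on the media.
Otherwise we use the residual laws and the trial fails.

After a successful first step we drive the particles with the same noise.
Their paths are translates of one another unless they fall to level $t+2$, in
which case the trial fails. A new trial then begins at the next unvisited
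integer level. Each newly revealed slab is Poisson given the past, so both
marginals are correct. A trial lasts for ever with conditional probability at
least $c/2$, and by eq(\ref{BACK}) it fails after more than $j$ levels with
probability at most $Ce^{-cj}$. The particles accumulate a discrepancy only
before the last trial. Hence for all $n$ and $q$
\beq
\big\|(Y_n-Y_0,\tau_n)-(Y'_n-Y'_0,\tau'_n)\big\|_{L^q}\le C_q\,l . \label{COUPLE}
\eeq

It follows that $\EE\tau_n$ is additive in $n$ up to a bounded error, so that
$\EE\tau_n=n/v+O(1)$ for some $v\in(0,\infty)$. By (ii), $\EE(Y_n-Y_0)=0$. Set
\beq
Z_n=(Y_n-Y_0,\ \tau_n-n/v).
\eeq
Eq(\ref{COUPLE}) also gives, on an enlarged probability space,
\beq
Z_{n+m}=Z_n+Z'_m+O(1)\quad\mbox{in every }L^q, \label{ADD}
\eeq
where $Z'_m$ is a copy of $Z_m$ independent of $Z_n$.

Let $\FF_t$ be generated by the medium in $x_1\le t+1$ and the path up to
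$\tau_t$. By eq(\ref{COUPLE}) the martingale $M_t=\EE[Z_n|\FF_t]$ satisfies
\beq
|M_t-Z_t|\le C,\qquad 0\le t\le n. \label{MART}
\eeq
Its increments therefore have bounded conditional moments. Their conditional
variance is bounded below in every direction, since any component of
$Z_{t+1}-Z_t$ exceeds $2C+1$ in modulus with conditional probability at least
$c$. Thus $\|\max_{t\le n}|Z_t|\|_{L^q}\le C_q\sqrt n$ and $\Cov Z_n\ge cn$.

We shall twice use the following fact. Let $0<\gamma<1$ and suppose that
$|A_{n+m}-A_n-A_m|\le Cn^{1-\gamma}$ whenever $n/2\le m\le2n$. Repeated
halving of $j$ gives $|A_{jm}/(jm)-A_m/m|\le Cm^{-\gamma}$. On exchanging $j$
and $m$ we see that $A_m/m$ converges, with error $O(m^{-\gamma})$. Applied
to eq(\ref{ADD}) this yields
\beq
\Cov Z_n=n\CC+O(\sqrt n),\qquad \CC={\rm diag}(\CC_\perp,\CC_\tau)>0,
\eeq
the off-diagonal block vanishing by (ii).

Now split the slab into about $n^{1/3}$ equal parts. By eq(\ref{ADD}), $Z_n$
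is a sum of independent terms plus an error $O(n^{1/3})$. Lindeberg's
replacement argument shows that, if the first three derivatives of $F$ are
bounded by $1$,
\beq
\Big|\EE F(Z_n/\sqrt n)-\int F\,d{\cal G}\Big|\le Cn^{-1/6}, \label{ANN}
\eeq
where $\cal G$ is the centred Gaussian law of covariance $\CC$. The highest
level reached at time $t$ is $vt+O(\sqrt t)$ in probability, and $Z$ changes
by $o(\sqrt t)$ over such a range of levels. We therefore recover the central
limit theorem for $\bx(t)$, with
\beq
2\,\bk\cdot\kk\bk=v\,\lambda\cdot\CC\lambda,\qquad \lambda=(k_\perp,-vk_1). \label{BULK}
\eeq

\section{Behaviour in a Fixed Medium}

We next remove the average over the medium from eq(\ref{ANN}). As in
\cite{BZ,RS}, this is done by counting the encounters of two independent
particles in the same medium.

Let both start at the origin, and include both paths in $\FF_t$. Let
$\Delta_t$ be a transverse component of $M_t-M'_t$. By eq(\ref{MART}) this
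martingale is within $C$ of the same component of $Y_t-Y'_t$, and it jumps by
at least $1$ with conditional probability at least $c$. Put $\ell=Ch^2$ and
$f(x)=(\ell^2+x^2)^{1/2}$. By convexity the conditional mean increment of
$f(\Delta_t)$ is non-negative, and it is at least $c/\ell$ when
$|\Delta_t|\le\ell$. On the other hand
$\EE[f(\Delta_n)-f(\Delta_t)|\FF_t]\le C\sqrt n$. The expected number of
remaining levels with $|\Delta|\le\ell$ is therefore at most $C\ell\sqrt n$,
whatever the past. By iteration, the $q$th moment of the total number is at
most $q!\,(C\ell\sqrt n)^q$.

For a unit lattice cube $\Box$ let $p_\Box$ be the $P^\omega$-probability of
approaching within distance $1$ of it before $\tau_n$. Then $\sum p_\Box^2$
is the mean number of cubes approached by both particles. Except with
negligible probability, every piece of path between successive levels has
diameter at most $h$. A cube approached by the first particle between
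$\tau_t$ and $\tau_{t+1}$ can then be approached by the second only if
$|\Delta_t|\le\ell$, and there are at most $Ch^D$ such cubes for each $t$.
Jensen's inequality gives
\beq
\sum_\Box p_\Box^2\prec\sqrt n . \label{MEET}
\eeq

Let $F$ be $1$-Lipschitz. We reveal the cubes of $[-n^2,n^2]^D$ in order of
increasing level, and consider the associated Doob martingale of
$E^\omega F(Z_n)$. The remaining cubes have a negligible effect. Suppose that
the content of a cube on level $t$ is changed. The path is unaffected until
it first approaches the cube. By eq(\ref{BACK}) we may discard the event that
it has by then reached level $t+h$. Otherwise its history does not involve
the medium beyond level $t+h+1$. On averaging over that part of the medium,
eq(\ref{COUPLE}) shows that the two continuations give mean values of $F$
that differ by at most $Ch$. If $t+h\ge n$ this bound is immediate.

Up to a negligible error, the martingale difference is thus at most $Ch$
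times the conditional expectation of $p_\Box$ given the earlier cubes. We use
Burkholder's square function inequality, together with
$\|\sum_i\EE[a_i|{\cal H}_i]\|_{L^q}\le q\|\sum_ia_i\|_{L^q}$, valid for
$a_i\ge0$ and any filtration ${\cal H}_i$ \cite{Burk}. From eq(\ref{MEET}) we
obtain
\beq
E^\omega F(Z_n)-\EE F(Z_n)\prec n^{1/4}. \label{CONC}
\eeq

By Markov's inequality, $P^\omega(\max_{t\le n}|Z_t|>n^{1/2+\delta})$ is
negligible. On the ball of radius $n^\delta$ any $1$-Lipschitz function
vanishing at the origin is within $Cn^{-a}$ of a combination of the members
of a fixed smooth partition of unity of mesh $n^{-a}$, with coefficients
$O(n^\delta)$. Applying eqs(\ref{ANN}) and (\ref{CONC}) to each member gives
a total error $\prec n^{-a}+n^{a(D+3)-1/6}$. With $a=1/(6D+24)$ we conclude
that
\beq
\dist\big(\mbox{law of $Z_n/\sqrt n$ under }P^\omega,\ {\cal G}\big)\prec n^{-a}.
\label{WASS}
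\eeq
Here the distance between two laws is the Wasserstein distance, the least
mean separation in a coupling of them. In particular a single realisation of
the infinite medium has the same covariance $\CC$ as the ensemble.

Three remarks will be used repeatedly. By Lipschitz continuity in the
starting point, the bounds hold uniformly over starting points in a set of
polynomial diameter. Up to a negligible error, the law of $Z_n$ depends only
on the impurities in the tube $-h\le x_1\le n+1$, $|y-Y_0|\le n^{1/2+\delta}$.
Finally, Hoeffding's inequality shows that a sum of centred variables bounded
by $c_i$, whose dependency graph has bounded degree, is
$\prec(\sum c_i^2)^{1/2}$. We apply it after restricting to tubes and
truncating.

\section{Dependence on the Starting Point}

Let $\Pi_n(y)$ be the $P^\omega$-law of $Y_n$ when $Y_0=y$. We need to know
that it varies slowly with $y$ in the total variation norm $\|\cdot\|$. We
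adapt the entropy method of \cite{BDKY}.

For a given target level, let $\Pi(\bx)$ be the law of the hitting point
starting from $\bx$. Let $\Pi^+(\bx)$ be this law conditioned on not first
falling $r$ levels below $\bx$. It depends only on the medium beyond level
$x_1-r-1$. With target $m$, put
\beq
d_m(y)=\EE\|\Pi^+(0,y)-\Pi^+(0,0)\| .
\eeq
This function is even and subadditive in $y$. By eq(\ref{BACK}) and the
Markov property, $d_{m'}\le d_m+Ce^{-cm}$ for $m'\ge m$.

Fix $\omega$, start from the origin, and let $I_t$ be the mutual information
of $Y_t$ and $Y_m$ for $t<m$. The differential entropy of $Y_m$ is at most
$C\log m$, because its second moment is at most $Cm^2$. Its conditional
entropy is at least $-C$, by the upper bound on the density. So
$0\le I_t\le C\log m$. The increment $I_{t+h}-I_t$ is the mean relative
entropy of $\Pi(\bx(\tau_{t+h}))$ with respect to $\Pi(\bx(\tau_t))$. By
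Pinsker's inequality there is therefore a non-random $t\le m/2$ with
\beq
\EE\big\|\Pi(\bx(\tau_{t+h}))-\Pi(\bx(\tau_t))\big\|\prec m^{-1/2}.
\eeq

Let $t'=t+r+2$. Given the path up to $\tau_{t'}$, the particle reaches level
$t+h$ without falling to $t'-r$ with probability at least $1/2$. On that
event the conditional mean of $\Pi(\bx(\tau_{t+h}))$ is
$\Pi^+(\bx(\tau_{t'}))$, up to a negligible error. Hence
$\EE\|\Pi^+(\bx(\tau_{t'}))-\Pi(\bx(\tau_t))\|\prec m^{-1/2}$. The conditional
density of $Y_{t'}-Y_t$ is at least $c$ on the unit ball, and $Y_t$ is
independent of $\Pi^+(t',\cdot)$. The triangle inequality now shows that the
integral of $d_{m-t'}(y-y')$ over $|y|,|y'|\le1$ is $\prec m^{-1/2}$. The same
is then true of the integral of $d_m$ over the unit ball. For $|y|\le1/2$ we
average $d_m(y)\le d_m(y')+d_m(y-y')$ over $|y'|\le1/2$. Using subadditivity
again,
\beq
d_m(y)\prec(1+|y|)\,m^{-1/2}. \label{ENT}
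\eeq

To turn this into a bound of high probability, take
$m=\lfloor n^{1-a}\rfloor$ and $n'=n-m-r-2$. Write $\Pi^+(y)$ for the
conditioned law from $(n-m,y)$ to level $n$. A particle at $(n',y')$ makes a
sequence of attempts to go from level $n-m$ to level $n$ without falling $r$
levels, each succeeding with probability at least $1/2$. Its hitting law is
thus a mixture of the $\Pi^+(y)$. The mixing density is at most $C$, and has
negligible mass outside $|y-y'|\le h^2$. Apart from a negligible error, the
hitting law therefore differs from $\Pi^+(y'')$ by at most
\beq
{\cal D}(y',y'')=\min\Big\{2,\ C\int_{|y-y'|\le h^2}\|\Pi^+(y)-\Pi^+(y'')\|\,dy\Big\}.
\eeq

Let $\Gamma_{n}(y)$ be the Gaussian law with mean $y$ and covariance
$n\CC_\perp$. Let $\nu(dy',dy'')$ be an optimal coupling of $\Pi_{n'}(y)$ and
$\Gamma_{n'}(y)$. It depends only on the medium in $x_1\le n'+1$, and so is
independent of $\cal D$. By eqs(\ref{WASS}) and (\ref{ENT}) the conditional
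mean of $\int{\cal D}\,d\nu$ is $\prec n^{-a/2}$. The pairs with
$|y'-y''|>\sqrt m$ have $\nu$-mass $\prec n^{-a/2}$.

We group the other pairs according to the cube of side $m^{1/2+\delta}$ that
contains $y''$. Each group has Gaussian weight at most $Cn^{-a/2+C\delta}$,
and only nearby groups are dependent. Hoeffding's inequality, conditional on
$\nu$, gives $\int{\cal D}\,d\nu\prec n^{-a/4}$. Thus $\Pi_n(y)$ is within
$O_\prec(n^{-a/4})$ of the $\Gamma_{n'}(y)$-average of $\Pi^+$. After
replacing $a$ by $a/4$ we have both eq(\ref{WASS}) and
\beq
\|\Pi_n(y)-\Pi_n(y')\|\prec\frac{|y-y'|}{\sqrt n}+n^{-a}. \label{TV}
\eeq

\section{Fluctuations of the Mean Displacement}

The lanes are generated by the stationary field
$b_n(y)=E^\omega[Z_n\,|\,Y_0=y]$. Its mean is $O(1)$, and eq(\ref{CONC})
gives $b_n\prec n^{1/4}$. This is the order found in \cite{Joseph} for planar
lattice walks with a forbidden direction.

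Suppose that $b_n\prec n^\beta$ for some $0<\beta\le1/4$. With
$l=\lfloor n^{1-a}\rfloor$ we have $b_n=b_l+\Pi_lb'$, where $b'$ is the
corresponding field for the passage from level $l$ to level $n$. From
eq(\ref{TV}) we find
\beq
|b_n(y)-b_n(y')|\prec n^\beta\big(n^{-a\beta}+n^{-(1-a)/2}|y-y'|\big).
\eeq
Consequently, for $J\ge1$ and any two laws $\nu,\nu'$ with negligible tails
outside a set of polynomial diameter,
\beq
\dist(\nu,\nu')\prec J^{1/2}n^{1/2-a}\quad\Longrightarrow\quad
\int b_n\,d(\nu-\nu')\prec J^{1/2}n^{\beta-a\beta}. \label{REPL}
\eeq
These laws may depend on the medium.

Let $D\ge3$, and cut a slab of thickness $Jn$ into $J=\lfloor n^{a\beta/2}\rfloor$
slabs with fields $b^{(i)}$. By eqs(\ref{WASS}) and (\ref{REPL}),
\beq
b_{Jn}=\sum_{i=0}^{J-1}\Pi_{in}b^{(i)}=\sum_{i=1}^{J-1}\Gamma_{in}b^{(i)}+O_\prec(n^\beta).
\eeq
The last sum has mean $O(J)$. If each slab is divided into boxes of width
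$n^{1/2+\delta}$, the squares of the Gaussian weights add up to at most
$Cn^{C\delta}\sum_{i<J}i^{-d/2}\le Cn^{C\delta}\log n$. By Hoeffding's
inequality $b_{Jn}\prec n^\beta$. Changing the thickness by $O(J)$ changes
$b$ by $O(J)$, so $\beta$ may be replaced by $\beta/(1+a\beta/2)$. Iteration
makes $\beta$ as small as we please. That is
\beq
b_n\prec1\qquad(D\ge3). \label{SMALL}
\eeq

Now let $D=2$, and define the matrix
\beq
A_n=\int\Cov\big(b_n(0),b_n(y)\big)\,dy .
\eeq
For $n/2\le m\le2n$, eq(\ref{REPL}) gives
$b_{n+m}=b_{n-2h}+\Gamma_nb'+O_\prec(n^{(1-a)/4})$, where $b'$ now refers to
the levels from $n$ to $n+m$. Also $b_n=b_{n-2h}+O(h)$. Up to negligible
errors $b_{n-2h}$ and $b'$ are independent, and all these fields have range
$O(n^{1/2+\delta})$. Beyond distance $Cn$ their covariances decay
exponentially. Convolution with a probability density preserves the
integrated covariance. Hence $A_{n+m}-A_n-A_m\prec n^{1-a/4}$, and the fact
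noted in Section 2 shows that
\beq
A_n/n\to{\rm diag}(A_\perp,A_\tau). \label{NOISE}
\eeq
The limit is diagonal by (ii). The constants in the Introduction are
\beq
\Sigma_1=v^4A_\tau,\qquad\Sigma_2=v^2A_\perp . \label{SIGMA}
\eeq

\section{The Return Map}

We now turn to the sample, and observe the particle at the times $\tau_{jL}$.
Put $N=\sqrt L$ and $s=y/N$. In this and the next two sections $\prec$ refers
to powers of $N$, and $\|\cdot\|$ is the supremum norm or the associated
operator norm. Let $\zeta=Z_L/N$, let $\xi$ be its transverse part, and let
$E_s$ denote the noise average from the starting point $s$. The successive
positions form a Markov chain on the torus $\RR^d/N\ZZ^d$, with transition
operator
\beq
Pf(s)=E_sf(s+\xi-N\theta).
\eeq
Its transition density is positive, so it has a unique invariant law $\pi$.
Let $\Pb$ be the same operator with $\xi$ replaced by a centred Gaussian of
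covariance $\CC_\perp$. Let $b(s)=E_s\zeta=(b_\perp,b_\tau)$.

Take $n=L-2h$. The tube that determines $Z_n$ does not meet its periodic
images, so inside it the sample is exactly Poisson. The last $2h$ levels
change $\zeta$ by $O(h/N)$ in every moment, and cannot increase a total
variation distance. The preceding estimates therefore apply, uniformly in
$s$. The tails of $\zeta$ beyond $N^\delta$ are negligible and, after a
further reduction of $a$,
\beq
\dist(\mbox{law of }\zeta,\ {\cal G})\prec N^{-a},\qquad \|(P-\Pb)P\|\prec N^{-a}. \label{P1}
\eeq
The second bound follows from the first and eq(\ref{TV}). From Section 5,
\begin{align}
&\|b\|\prec N^{-1} &&(D\ge3), \label{P2}\\
&\|b\|\prec N^{-1/2},\quad\|(P-\Pb)b\|\prec N^{-1/2-a} &&(D=2). \label{P3}
\end{align}

The mean duration of a circuit is $\bar\tau=L/v+N\pi(b_\tau)$. Therefore
\beq
\bv_L=\big(L,\,N\pi(b_\perp)\big)/\bar\tau\to v\be
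\eeq
in probability, in every case.

To obtain the diffusivity, fix $\lambda\in\RR^D$ and suppose that a bounded
periodic $w$ and a constant $c$ satisfy
\beq
(P-1)w=F-c \label{CELL}
\eeq
with $F=-\lambda\cdot b$. Along the chain the quantities
$\lambda\cdot\zeta_j+c+w(s_{j+1})-w(s_j)$ are martingale differences. The
asymptotic variance per circuit of $\sum_j\lambda\cdot\zeta_j$ is thus
\beq
V_L(\lambda)=\int\pi(ds)\,\Var_s\big(\lambda\cdot\zeta+w(s+\xi-N\theta)\big). \label{VAR}
\eeq
In a fixed periodic medium, $\bk\cdot(\bx(t)-\bv_Lt)$ differs by a bounded
function from a martingale whose bracket grows at the asymptotic rate
$2\bk\cdot\kk_L\bk$. Stopping it at $\tau_{jL}$ and letting $j\to\infty$ gives
\beq
2\,\bk\cdot\kk_L\bk=(L/\bar\tau)\,V_L(k_\perp,-\bk\cdot\bv_L). \label{KL}
\eeq
It remains to find the limit of the quadratic form $V_L$. By eq(\ref{BULK}),
the Derrida method is correct if this limit is $\CC$.

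\section{Higher Dimensions and Sheared Cells}

For a bounded periodic function $\psi$, let $\overline{P\psi}$ be the
Lebesgue average of $P\psi$ and set
\beq
f_\psi=-\sum_{j\ge1}\Pb^j\big(P\psi-\overline{P\psi}\big),\qquad w=f_\psi-\psi-P\psi .
\eeq
Since $(\Pb-1)f_\psi=\Pb P\psi-\overline{P\psi}$, we have
\beq
(P-1)w=(1+T)\psi-\overline{P\psi},\qquad T\psi=(P-\Pb)f_\psi-(P-\Pb)P\psi .
\eeq
So $\psi=(1+T)^{-1}F$ solves eq(\ref{CELL}) if the inverse exists. If in
addition $\|\psi\|+\|\nabla f_\psi\|\to0$, then eqs(\ref{P1}) and (\ref{VAR})
give $V_L(\lambda)\to\lambda\cdot\CC\lambda$.

The heat kernel on the torus satisfies
$\|\nabla^i\Pb^j\|\le Cj^{-i/2}e^{-cj/N^2}$ for $i=1,2$. Hence for any
integer $J\ge0$ and any constant $c'$,
\beq
\|\nabla f_\psi\|\le C\sqrt J\,\|\psi\|+CN\|\Pb^JP\psi-c'\|,\qquad
\|\nabla^2f_\psi\|\le C\log N\,\|\psi\|. \label{HEAT}
\eeq
The remainder in the first order Taylor expansion of $f(s+\xi)$ has
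$\xi$-gradient at most $|\xi|\,\|\nabla^2f\|$. It follows from eq(\ref{P1})
that
\beq
\|T-T_0\|\prec N^{-a},\qquad T_0\psi(s)=b_\perp(s)\cdot\nabla f_\psi(s-N\theta). \label{T0}
\eeq

Suppose first that $D\ge3$. Eqs(\ref{P2}) and (\ref{HEAT}) give only
$\|T_0\|\prec1$, but $T_0^2$ is small. To see this, note that $Pb_\perp$ is
the mean transverse displacement in the second circuit. If $2\theta\in\ZZ^d$
the lattice is invariant under reflection, so $\EE Pb_\perp=0$. Otherwise,
for large $L$, the tube that determines two circuits does not meet its
periodic images. Then $\EE Pb_\perp$ is negligible, by the symmetry of the
infinite medium. In either case $Pb(s)$ depends, up to a negligible error, on
a bounded number of regions of width $N^\delta$. With $J=\lfloor N\rfloor$,
Hoeffding's inequality gives
\beq
\|\Pb^JPb-\EE Pb\|\prec N^{-1}J^{-d/4}\le CN^{-3/2}. \label{AVB}
\eeq

In $\Pb^JPT_0\psi$ the factor $\nabla f_\psi$ is sampled within
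$O_\prec(\sqrt J)$ of a single point. By eq(\ref{HEAT}) it can be taken
outside the average with an error $\prec N^{-1}\sqrt J\|\psi\|$. Since
$\|\nabla f_\psi\|\le CN\|\psi\|$, eq(\ref{AVB}) gives
$\|\Pb^JPT_0\psi\|\prec N^{-1/2}\|\psi\|$. Using eqs(\ref{HEAT}) and
(\ref{T0}) again,
\beq
\|\nabla f_{T_0\psi}\|\prec N^{1/2}\|\psi\|,\qquad
\|\nabla f_{T\psi}\|\prec N^{1-a}\|\psi\|,\qquad\|T^2\|\prec N^{-a}.
\eeq
Thus $(1+T)^{-1}=(1-T)(1-T^2)^{-1}$ exists and $\|\psi\|\prec N^{-1}$.
Eqs(\ref{HEAT}) and (\ref{AVB}) also give $\|\nabla f_F\|\prec N^{-1/2}$. From
$\psi=F-T\psi$ we obtain $\|\nabla f_\psi\|\prec N^{-a}$, as required.

Now suppose that $D=2$ and that eq(\ref{DIOPH}) holds. For a small
$\gamma>0$ split the sum defining $f_\psi$ at $J=\lfloor N^{1-2\gamma}\rfloor$.
The terms $j\le J$ contribute at most $CN^{1/2-\gamma}\|\psi\|$ to $f'_\psi$.
On the Fourier mode $e^{2\pi ims/N}$ the derivative of the remaining sum has
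a multiplier of modulus at most
\beq
\frac{C|m|}{N\dist(m\theta,\ZZ)}\,e^{-cJm^2/N^2}.
\eeq
The modes $|m|>m_0=N^{1/2+2\gamma}$ are negligible. The points $m\theta$ with
$|m|\le m_0$ are separated by $cm_0^{-\mu}$ modulo $1$, so
$\sum_{0<|m|\le m_0}\dist(m\theta,\ZZ)^{-2}\le Cm_0^{2\mu}$. By the
Cauchy--Schwarz and Parseval relations these modes contribute at most
$Cm_0^{1+\mu}N^{-1}\|\psi\|$. Because $\mu<2$ we can choose $\gamma$ so that
\beq
\|f'_\psi\|\le CN^{1/2-\gamma}\|\psi\| .
\eeq
By eqs(\ref{P3}) and (\ref{T0}), $\|T\|\prec N^{-\gamma}+N^{-a}$. Hence
$\|\psi\|\prec N^{-1/2}$ and $\|f'_\psi\|\prec N^{-\gamma}$. This completes
the proof of eq(\ref{COMMUTE}).

\section{The Square Cell}

We now take $D=2$, $\theta=0$ and write $\sigma^2=\CC_\perp=2\kk_\perp/v$. In
this case the slope of $w$ is not small. We shall reduce eq(\ref{CELL})
exactly to a first order equation for that slope.

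Call a stationary random field {\em local of size} $\epsilon$ if it is
$\prec\epsilon$ and, for each $\delta$, its value at $s$ depends up to a
negligible error only on the impurities whose rescaled transverse coordinate
is within $N^\delta$ of $s$. Expectations refer to versions that have exactly
this range and are bounded by $N^\delta\epsilon$. For such a field $G$,
Hoeffding's inequality gives, uniformly over intervals $U\subset[0,N]$,
\beq
\int_U(G-\EE G)\,ds\prec\epsilon\,|U|^{1/2}. \label{LOC}
\eeq
Call a translation covariant random operator local of size $\epsilon$ if its
kernel $K(s,ds')$ on the line depends on the impurities in the same way, and
$\sup_s\int(1+|s-s'|)^q|K|(s,ds')\prec\epsilon$ for every $q$. These norms are
submultiplicative, so sizes multiply. If $K$ is local of size $N^{-a}$ then
so is $(1+K)^{-1}-1$, since the Neumann series can be cut off after $\log N$
terms.

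Let $f$ be periodic and $p=f'$. Taylor's formula reads
\beq
(P-1)f=b_\perp p+Sp',\qquad S\chi(s)=E_s\int_0^\xi(\xi-t)\chi(s+t)\,dt .
\eeq
The Gaussian analogue $\bar S$ has symbol $(1-e^{-\sigma^2k^2/2})/k^2$, and
$S-\bar S$ is local of size $N^{-a}$ by eq(\ref{P1}). Let $R$ be the
convolution with symbol $k^2/(e^{\sigma^2k^2/2}-1)$. Its kernel is a Schwartz
function, $R1=2/\sigma^2$ and $\bar SR=\Pb$. Therefore
\beq
{\cal E}=SRP-P^2=(S-\bar S)RP-(P-\Pb)P
\eeq
is local of size $N^{-a}$.

For $w=f-\psi-P\psi$ we have $(P-1)w=b_\perp p+Sp'+(1-P^2)\psi$. This equals
$F-c$ if $\psi=(1+{\cal E})^{-1}(F-c-b_\perp p)$ and $p'=RP\psi$. It is thus
enough to find a constant $c$ and a periodic $p$ of zero average such that
\beq
p'=K(F-c-b_\perp p),\qquad K=RP(1+{\cal E})^{-1}. \label{RED}
\eeq
On writing $p(s')=p(s)+\int_s^{s'}p'$ we get
$K(b_\perp p)=(Kb_\perp)p+T_1p'$, with $T_1$ local of size $N^{-1/2}$. Apply
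$(1+T_1)^{-1}$ to eq(\ref{RED}), and take $p$ outside once more. Both
$(1+T_1)^{-1}-1$ and $Kb_\perp$ have size $N^{-1/2}$, so eq(\ref{RED}) is
equivalent to
\beq
p'+\beta p=\tilde K(F-c)-T_2p',\qquad \tilde K=(1+T_1)^{-1}K,\quad\beta=\tilde Kb_\perp,
\label{ODE}
\eeq
with $\|T_2\|\prec N^{-1}$.

The operator $\tilde K$ is covariant under reflection of the sample and
$b_\perp$ is odd. Hence $\EE\beta=0$. By eq(\ref{P3}),
\beq
\tilde Kb=R\Pb b+O_\prec(N^{-1/2-a}),\qquad\tilde K1=2/\sigma^2+O_\prec(N^{-a}), \label{KT}
\eeq
with local errors. Set $\Phi(s)=\int_0^s\beta$. By eq(\ref{LOC}),
$|\Phi(s)-\Phi(s')|\prec(|s-s'|/N)^{1/2}$.

We next identify the limit of the coefficients for $F=-\lambda\cdot b$. Cut
$[0,N]$ into equal blocks $U_j$ of length $B\sim N^{3/5}$, separated by gaps
of length $3N^\delta$. Let $s_j$ be the left end of $U_j$, and put
\beq
\Delta\Phi_j=\int_{U_j}\beta,\qquad
\Delta H_j=\int_{U_j}e^{\Phi(s)-\Phi(s_j)}\alpha(s)\,ds,\qquad\alpha=\tilde K(F-c_0).
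\eeq
Up to negligible errors these pairs are independent and identically
distributed. We choose the non-random constant $c_0$ so that
$\EE\Delta H_j=0$. By eq(\ref{KT}), $c_0\prec N^{-1/2}$.

Let $G=e^{\Phi-\Phi(s_j)}-1\prec(B/N)^{1/2}$. Divide $U_j$ into pieces of
length about $B^{1/2}$ and replace $G$ by a constant on each. By
eq(\ref{LOC}), both the resulting integral of $G(\alpha-\EE\alpha)$ and the
replacement error are $\prec B^{3/4}/N$ on each piece. Hence
$\int_{U_j}G(\alpha-\EE\alpha)\prec B^{5/4}/N\sim N^{-1/4}$. The condition
$\EE\Delta H_j=0$ now forces $B\,\EE\alpha\prec N^{-1/4}$. Together with
eqs(\ref{LOC}) and (\ref{KT}) this gives
\beq
(\Delta\Phi_j,\Delta H_j)=\frac2{\sigma^2}\int_{U_j}\big(b_\perp-\EE b_\perp,\ F-\EE F\big)\,ds
+O_\prec(N^{-1/4}+N^{-1/5-a}). \label{BLOCK}
\eeq
The same estimates hold on initial segments of a block.

Over a block, $b(s)=b_n(Ns)/N+O_\prec(N^{-1})$, where $n=L-2h$ and the medium
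is Poisson. By eq(\ref{NOISE}),
\beq
\Cov\int_{U_j}b\,ds=\frac BN\big({\rm diag}(A_\perp,A_\tau)+o(1)\big).
\eeq
The increments are $\prec(B/N)^{1/2}\sim N^{-1/5}$, so Lindeberg's condition
holds, and the error in eq(\ref{BLOCK}) is of smaller order. By Donsker's
theorem and eq(\ref{SIGMA}), the partial sums over $s_j\le Nz$ converge in
law to
\beq
\big(\Psi(z),\ -\kk_\perp^{-1}(k_1W_1(z)+k_2W_2(z))\big),\qquad\lambda=(k_2,-vk_1),
\eeq
jointly in $\bk$.

For martingales of bounded variance that converge in law, the discrete
stochastic integrals of a continuous function of the martingale converge
jointly to the corresponding It\^o integrals \cite{KP}. To apply this we must
account for the gaps. Their total contribution to $\int|\alpha|$ is
$\prec N^{-1/10+\delta}$. Their contribution to $\Phi$ is
$\prec N^{-3/10+\delta}$ by Hoeffding's inequality, while
$\sum_j|\Delta H_j|\prec N^{1/5}$. They therefore have no effect in the limit.
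Writing $\Psi_N(z)=\Phi(Nz)$, we have shown that jointly in law, for the
uniform topology on $[0,1]$,
\beq
\Psi_N\to\Psi,\qquad
H_N(z)=\int_0^{Nz}e^\Phi\alpha\,ds\to-\frac1{\kk_\perp}\int_0^ze^\Psi(k_1dW_1+k_2dW_2).
\label{CONV}
\eeq
Also $\Lambda_N(z)=N^{-1}\int_0^{Nz}e^\Phi\tilde K1\,ds\to(2/\sigma^2)\int_0^ze^\Psi$.

Since $\|\Phi\|$ is tight, we may now work on the event that it is bounded by
a large constant. First omit $T_2$ from eq(\ref{ODE}), and put
$c=c_0+c_1/N$. The solution is
\beq
e^{\Psi_N(z)}p(Nz)=p_0+H_N(z)-c_1\Lambda_N(z).
\eeq
Periodicity and zero average are two linear equations for $p_0$ and $c_1$. Up
to sign their determinant is
\beq
\int_0^1e^{-\Psi_N(z)}\big[e^{\Psi_N(1)}\Lambda_N(z)+\Lambda_N(1)-\Lambda_N(z)\big]dz,
\eeq
which is bounded away from zero because $\Lambda_N'$ is. The solution is thus
a continuous function of $(\Psi_N,H_N,\Lambda_N)$, and $p(Nz)$ converges to
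the function in eq(\ref{SLOPE}). The equation itself gives
$\|p'\|\prec N^{-1/2}(1+\|H_N\|)$.

The same formula shows that an additional source $\chi$ changes the solution
by $\hat p,\hat c$ with
\beq
\|\hat p\|+N|\hat c|\le CN\|\chi\|,\qquad\|\hat p'\|\prec N^{1/2}\|\chi\| .
\eeq
Since $\|T_2\|\prec N^{-1}$, the term $T_2p'$ can be restored by a
contraction in $\|p'\|$. It changes $p$ and $Nc$ by amounts that tend to
zero. We have therefore solved eq(\ref{CELL}) exactly, with
$\|p'\|+\|\psi\|\to0$. By eqs(\ref{P1}) and (\ref{VAR}),
\beq
V_L(\lambda)=\CC_\tau v^2k_1^2+\sigma^2\int\big(k_2+p(s)\big)^2\pi(ds)+o(1). \label{VL2}
\eeq

Finally we need the limit of $\pi$. Solve eq(\ref{CELL}) in the same way with
$F(s)=\chi(s/N)/N$ and $c_0=0$, where $\chi$ is smooth and has period $1$.
Integrating the equation against $\pi$ shows that
$c_1=\int\chi(s/N)\,\pi(ds)$. In the limit,
$(e^\Psi p)'=(2/\sigma^2)e^\Psi(\chi-c_1)$. We multiply this by
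$e^{-\Psi}\varrho$ and integrate by parts. Since $\varrho$ is periodic,
$e^\Psi(e^{-\Psi}\varrho)'$ is constant and $\int p=0$, the left side
vanishes. Thus $c_1\to\int\chi\varrho$. The law of $s/N$ under $\pi$ therefore
converges weakly to $\varrho(z)dz$, jointly with eq(\ref{CONV}). Substituting
in eqs(\ref{VL2}) and (\ref{KL}) we obtain eq(\ref{LIMIT}).

\section{Gradient Flow}

We first check (iii) for the flow (\ref{GRAD}). Its generator is self-adjoint
for the weight $e^{\phi+gx_1}$. Integration by parts gives
$\int f^2e^{gx_1}\le4g^{-2}\int(\partial_1f)^2e^{gx_1}$, so the semigroup
decays in the weighted $L^2$ norm at a rate at least
$\epsilon_0=\frac14g^2e^{-2\sup|\phi|}$. Start at the origin. By the Gaussian
upper bound for a bounded drift, the density at time $1$ relative to the
weight has norm at most $C$. Hence for any set $U$,
\beq
P^\omega(\bx(t)\in U)\le Ce^{-\epsilon_0t}\Big(\int_Ue^{gx_1}d^D\bx\Big)^{1/2}.
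\eeq
Take $U=\{x_1\le1,\ |\bx|\le Ct\}$. Since $P^\omega(|\bx(t)|>Ct)$ is
exponentially small for large $C$, so is $P^\omega(\tau_1>t)$.

From now on $D=2$, $\theta=0$ and $\phi$ is not constant. We show next that
the disorder strictly slows the particle. Let $Q_0$ be the stationary
probability density of the sample, and put ${\bf a}=\nabla(\phi-\log Q_0)$.
The stationary current $Q_0(g\be+{\bf a})$ is divergence free and has
integral $\bv_L$. Integrating it against the gradients of $\phi-\log Q_0$ and
of $\partial_1\phi$ we find
\begin{align}
g(g-\bv_L\cdot\be)&=\int Q_0|{\bf a}|^2,\\
g\int Q_0(\partial_1\phi)^2&=\int Q_0\big(g\,a_1\partial_1\phi+{\bf a}\cdot\nabla\partial_1\phi\big)
\le C\Big(\int Q_0|{\bf a}|^2\Big)^{1/2}.
\end{align}

The field $\partial_1\phi$ does not vanish identically, for otherwise
$\phi(0)$ would equal the independent variable $\phi(3\be)$. Given $\FF_t$,
the medium that determines $\phi$ near $(t+3,Y_t)$ is unexplored. With
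conditional probability at least $c$ we therefore have
$|\partial_1\phi|\ge c$ on a small ball there, and the particle spends a time
$c$ in this ball before $\tau_{t+4}$. By comparison with a binomial variable,
the integral of $(\partial_1\phi)^2$ over a circuit exceeds $cL$ except with
negligible probability. Its noise average is then at least $cL/2$ from every
starting point, by Markov's inequality and the interior gradient estimate.
Thus $\int Q_0(\partial_1\phi)^2\ge c$ with probability tending to one. Since
$\bv_L\to v\be$,
\beq
v<g . \label{SLOW}
\eeq

We now return to the infinite medium and deduce that $A_\tau>0$, using the
variance bound of Wehr and Aizenman \cite{WA}. Consider a strip
$t<x_1<t+m$, where $n/4\le t\le n/2$ and $m$ is fixed. If it contains no
impurities, the drift well inside it is $g\be$. By eq(\ref{BACK}) the mean
time to cross it is then $m/g+O(1)$. By eq(\ref{COUPLE}), emptying the strip
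changes $\EE\tau_n$ by
\beq
\eta=m(1/g-1/v)+O(1),
\eeq
with an error uniform in $m,t,n$. Using eq(\ref{SLOW}) we fix $m$ so that
$|\eta|\ge1$.

Suppose instead that we empty only the part $\Box$ of the strip with
$0<y<l$. Consider the particle when it first reaches level $t-1$. Compare two
media that differ only in a part of the strip at transverse distance at least
$j$ from it. The paths agree until this part is approached. The probability
that this happens when the particle has been $i\ge0$ levels beyond the strip
is at most $C_me^{-c\max(i,j)}$. By eq(\ref{COUPLE}) the mean remaining
times, averaged over the unexplored medium, then differ by at most $C(m+i)$.
The total effect is at most $C_me^{-cj}$.

Emptying $\Box$ is thus equivalent to emptying the whole strip if
$0<Y_{t-1}<l$, and to doing nothing otherwise, with an error exponentially
small in the distance from $Y_{t-1}$ to $\{0,l\}$. The path up to level $t-1$
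does not depend on the strip. Integrating over the starting point and using
translation invariance, we find
\beq
\int dy\,\big(\EE[\tau_n\,|\,Y_0=y,\ \Box\mbox{ empty}]-\EE\tau_n\big)=l\eta+O_m(1).
\eeq
We fix $l$ so that this has modulus at least $2$, for all large $n$ and all
such $t$.

Let $G$ be the integral of the time component of $b_n(y)$ over $0<y<\ell$. We
can place $cn\ell$ disjoint translates $\Box_i$ of the box between levels
$n/4$ and $n/2$. As $\ell\to\infty$ at fixed $n$, emptying any one of them,
apart from a vanishing fraction, changes the mean of $G$ by at least $1$.
Their contents are independent, so by Bessel's inequality
\beq
\Var G\ge\sum_i\Var\EE[G\,|\,\omega\cap\Box_i]\ge c\,n\ell\;\PP(\Box\mbox{ empty}).
\eeq
Dividing by $n\ell$ and letting first $\ell$ and then $n$ tend to infinity
gives $A_\tau>0$. That is, $\Sigma_1>0$.

For $\bk=\be$ the function $p$ in eq(\ref{SLOPE}) then has non-zero quadratic
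variation, and so is not identically zero. Since $\varrho>0$,
\beq
\KK_{11}-\kk_\parallel=\kk_\perp\int_0^1p^2\varrho\,dz>0\quad\mbox{almost surely}.
\eeq
Given $W_2$, the function $p$ is a centred Gaussian process. The integral is
therefore a non-trivial weighted sum of squares of independent Gaussian
variables, and has no atoms. This proves eq(\ref{FAIL}). By Fatou's lemma
$\liminf_L\EE(\kk_L)_{11}\ge\EE\KK_{11}>\kk_\parallel$, so averaging over
samples does not remove the error.

\section{Conclusions}

For driven media satisfying (i)--(iii), the commutation of limits assumed in
\cite{DDH} holds for the drift in every dimension $D\ge2$, and for the
diffusivity when $D\ge3$. It fails for the diffusivity of a square sample in
every non-trivial gradient flow of this class with an external gradient along
an axis. The sample diffusivity then has fluctuations and a bias of order
one, however large the sample.

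The limit law (\ref{LIMIT}) depends on the medium only through
$\kk_\parallel$, $\kk_\perp$, $\Sigma_1$ and $\Sigma_2$. For example, if
$\Sigma_2=0$ the excess $\KK_{11}-\kk_\parallel$ is $\Sigma_1/\kk_\perp$ times
the mean square of a Brownian bridge about its spatial average, and has
expectation $\Sigma_1/(12\kk_\perp)$. In practice the error can be avoided by
shearing the cell, for instance with $\theta$ equal to the golden mean.

The results concern a fixed non-zero drive, and so do not conflict with the
Einstein relation at vanishing external gradient. We have not treated
unbounded potentials, such as Gaussian ones, or media without the reflection
symmetry. In two dimensions, non-integer shears that violate
eq(\ref{DIOPH}) also remain to be studied.

\end{document}
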